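\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\pen}{\operatorname{pen}}

\begin{document}
\title{On the Minimax Rates of Semialgebraic Regression Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Monotone step functions with a fixed number of pieces can be estimated at the rate $\log\log n/n$. Unrestricted step functions require $\log n/n$, and regular parametric models only $1/n$. Such rates have been derived one model at a time. We prove a general law: every infinite, uniformly bounded family of regression functions described by finitely many polynomial inequalities has minimax risk of exact order $1/n$ or $(\log\cdots\log n)/n$. Every number of logarithms occurs. For piecewise polynomials on convex pieces, under arbitrary semialgebraic shape constraints, only the three rates above occur, and an algorithm decides which one. A single estimator attains the optimal rate over any countable list of models. As an application, convex regression with $k$ affine pieces in dimension $d$ has rate $kd\log\log n/n$ on a polytope, and $\log n/n$ on every other semialgebraic convex body.
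\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent and uniform on a set $\Omega\subset[0,1]^d$ of positive volume. We observe these points together with
\[
Y_i=f^*(X_i)+Z_i,\qquad i=1,\dots,n,
\]
where the $Z_i$ are i.i.d.\ $N(0,\sigma^2)$, independent of the design, and $\sigma>0$ is fixed. The function $f^*$ belongs to a model
\[
\cF=\{f_a:a\in A\},\qquad A\subset\R^p,\qquad |f_a|\le1 .
\]
The model is \emph{semialgebraic} if the graph of $(a,x)\mapsto f_a(x)$ is described by finitely many polynomial inequalities, logical connectives and quantifiers over real variables. It is \emph{subanalytic} if the description may also use functions analytic near a compact box, restricted to that box. Neither continuity, identifiability nor compactness of $A$ is required. Free-knot splines, change-point and change-plane models, decision trees of a given size and ReLU networks of a given architecture are semialgebraic. They remain so under monotonicity, convexity or unimodality constraints. Our object is the minimax risk
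\[
R_n(\cF)=\inf_{\widehat f}\sup_{f^*\in\cF}\E\|\widehat f-f^*\|^2 ,
\]
where $\|\cdot\|$ is the $L_2$ norm of the design distribution.

For every infinite model of this kind, a two-point argument and Vapnik--Chervonenkis theory give
\[
1/n\lesssim R_n(\cF)\lesssim \log n/n .
\]
Gao, Han and Zhang \cite{GHZ} showed that both bounds can fail to be sharp. For monotone sequences with $k\ge2$ constant pieces, the rate under the averaged squared loss is $k\log\log(16n/k)/n$. Without monotonicity, one, two and three pieces give $1/n$, $\log\log n/n$ and $\log n/n$. Shen, Han and Han \cite{SHH} found the same transition for splines of every degree. Related phenomena are known for polytope estimation \cite{Brunel} and for likelihood ratios in unidentifiable models \cite{Hartigan,Fukumizu}, while certain compact mixture models have no logarithmic factor in their local entropy \cite{GvH}. Each of these results has its own proof. They leave open why the same few orders recur, and whether another model could have a rate such as $\sqrt{\log n}/n$, or no exact rate at all.

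This paper answers these questions. We prove that every infinite subanalytic model satisfies
\[
R_n(\cF)\asymp\frac1n
\qquad\text{or}\qquad
R_n(\cF)\asymp\frac{\overbrace{\log\cdots\log}^{j\text{ times}}\,n}{n}\quad\text{for some integer }j\ge1 ,
\]
and that each $j$ is attained by a semialgebraic model. The list of possible rates is therefore complete. For piecewise polynomials on convex pieces it reduces to the three rates seen in \cite{GHZ}.

That local entropy governs minimax rates is classical \cite{LeCam,Birge}; see \cite{PN} for a recent general version. The problem is to determine how the local entropy can grow. The theory of o-minimal structures has been used to bound global entropy \cite{OQ} and to study the topology of metric spaces such as $\cF$ \cite{Walsberg}, but those results do not distinguish the rates above. The main obstacle is that the distance $\|f_a-f_b\|$ is not semialgebraic in $(a,b)$. Integration creates logarithms, and comparisons between distances can nest these logarithms to any depth.

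Our proof reduces packing in $\cF$ to packing on a line. A critical lemma then replaces any large packing on the line by one that is equally spaced after a bounded number of logarithmic changes of variable. Equally spaced packings are described by finitely many parameters, so their largest size can be found by quantifier elimination. For that step we use a theorem of Kuhlmann \cite{Kuhlmann} on the action of the logarithm on orders of magnitude.

Section \ref{sec:rates} states the classification and Section \ref{sec:adapt} gives the estimator. Section \ref{sec:disc} treats decidability, the sequence model and convex regression. The main proofs are in Section \ref{sec:proofs}, and the others are in the supplement.

\paragraph{Notation}
Put $L_0(x)=x$, $L_{j+1}(x)=\max\{1,\log L_j(x)\}$ and $L_\infty(x)=1$. Functions that agree almost everywhere are identified. The positive constants $c,C$ may change from line to line. They, and the constants implicit in $\lesssim$ and $\asymp$, may depend on the model and on $\sigma$. The constants $c_\sigma,C_\sigma$ depend on $\sigma$ alone. Intervals are \emph{nonoverlapping} if their interiors are disjoint. ``Subanalytic'' always means globally subanalytic.

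\section{Minimax rates}\label{sec:rates}

The following theorem is our main result. Finite models are excluded because their risk is exponentially small.

\begin{thm}\label{thm:main}
Every infinite subanalytic model $\cF$ has an index $j=j(\cF)\in\{1,2,\dots,\infty\}$, not depending on $\sigma$, such that
\[
R_n(\cF)\asymp\frac{L_j(n)}{n}\qquad\text{as }n\to\infty .
\]
\end{thm}

The index is a metric invariant. Let $P(\epsilon)$ be the largest cardinality of a subset of $\cF$ that lies within distance $\epsilon$ of some member of $\cF$ and has mutual distances greater than $\epsilon/2$. Put $P^*(\epsilon)=\sup_{\delta\ge\epsilon}P(\delta)$. Halving the radius repeatedly shows that, for $i\ge0$,
\begin{equation}\label{eq:chain}
\text{a subset of $\cF$ of diameter at most $2^i\epsilon$ is covered by $P^*(\epsilon)^{i+1}$ balls of radius $\epsilon/2$.}
\end{equation}

\begin{thm}\label{thm:entropy}
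For every subanalytic model there is $j\in\{1,2,\dots,\infty\}$ with the following properties.
\begin{enumerate}
\item[(i)] $\log P^*(\epsilon)\le CL_j(1/\epsilon)$ for $0<\epsilon\le1$.
\item[(ii)] If $j<\infty$, then for every sufficiently small $\epsilon$ the model contains at least $\exp\{cL_j(1/\epsilon)\}$ functions with all mutual distances in $[c\epsilon,C\epsilon]$.
\end{enumerate}
\end{thm}

By \eqref{eq:chain}, these properties imply $1+\log P^*(\epsilon)\asymp L_j(1/\epsilon)$, which determines $j$. They are preserved under equivalent norms, so Theorem \ref{thm:main} holds with the same index for any design density bounded above and below on $\Omega$. The theorems also turn crude estimates into sharp ones. For example, $R_n(\cF)=o(\log n/n)$ along a subsequence already forces $R_n(\cF)\lesssim\log\log n/n$.

Constant functions have index $\infty$. The next theorem shows that no other index can be removed from the list.

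\begin{thm}\label{thm:all}
For every integer $j\ge1$ there is a semialgebraic model on $[0,1]^j$ with index $j$.
\end{thm}

The higher indices do not appear in the familiar examples, for the following reason. Call a model \emph{piecewise polynomial on convex pieces} if each $f_a$ is a polynomial of bounded degree on each member of a partition of $\Omega$ into boundedly many convex sets, and the sets and coefficients form semialgebraic families in $a$. On a convex domain, splines, decision trees with affine splits and ReLU networks have this form. So do all their semialgebraic submodels.

\begin{thm}\label{thm:three}
If $\cF$ is piecewise polynomial on convex pieces, then $j(\cF)\in\{1,2,\infty\}$. If moreover $j(\cF)\ne1$, then
\[
\limsup_{n\to\infty}\frac{nR_n(\cF)}{\log\log n}\le C_\sigma\,p .
\]
\end{thm}

\section{Adaptive estimation}\label{sec:adapt}

The optimal rate can be reached without knowing the model. Let $\cF_1,\cF_2,\dots$ be a finite or countable list of subanalytic models on $\Omega$, and put $H_m=1+\log P_m^*(n^{-1/2})$, where $P^*_m$ refers to $\cF_m$. Fix a sufficiently small $t\in(0,1]$, depending only on $\sigma$. Let $\mathcal G_m$ be a maximal subset of $\cF_m$ with mutual distances greater than $\epsilon_m=4\{H_m/(nt)\}^{1/2}$. Following the model selection approach of \cite{BBM}, let $(\widehat m,\widehat f)$ minimize
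\[
\frac1n\sum_{i=1}^n\{Y_i-f(X_i)\}^2+\pen(m),\qquad \pen(m)=\frac{3H_m+m}{nt},
\]
over all $m$ and $f\in\mathcal G_m$.

\begin{thm}\label{thm:adapt}
For every measurable $f^*$ with $|f^*|\le1$,
\[
\E\|\widehat f-f^*\|^2\le\inf_m\Big\{6\inf_{f\in\cF_m}\|f-f^*\|^2+C_\sigma\frac{H_m+m}{n}\Big\}.
\]
\end{thm}

The oracle inequality follows standard lines. Its sharpness comes from Theorem \ref{thm:entropy}, which gives $H_m\asymp L_{j(\cF_m)}(n)$. There are only countably many semialgebraic models with rational coefficients. Hence one estimator is rate-optimal for all the infinite ones on $\Omega$ simultaneously.

\section{Discussion}\label{sec:disc}

\subsection{Computational issues}

In the setting of Theorem \ref{thm:three}, finding the rate is a finite computation.

\begin{proposition}\label{prop:decide}
There is an algorithm that takes a description with rational coefficients of a model that is piecewise polynomial on convex pieces, and returns its index.
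\end{proposition}

The proof identifies two mechanisms. The index is $1$ when arbitrarily long arithmetic progressions of a parameter can be distinguished at a fixed relative scale, as happens when a bump is translated. Failing that, it is $2$ when the same is true of geometric progressions, as happens when a bump is dilated. Otherwise it is $\infty$. We make no efficiency claim for this algorithm or for the estimator of Section \ref{sec:adapt}.

\subsection{Comparison with the sequence model}

The classification carries over to the equispaced design of \cite{GHZ,SHH}.

\begin{proposition}\label{prop:seq}
Let $\cF$ be an infinite subanalytic model on $[0,1]$, and let $X_i=i/n$. The minimax risk under the loss $\sum_{i=1}^n\{\widehat f(i/n)-f^*(i/n)\}^2$ is of order $L_{j(\cF)}(n)$.
\end{proposition}

Thus no semialgebraic constraint on the knots and coefficients of a bounded spline model with finitely many knots can produce a fourth rate. The results of \cite{GHZ,SHH} are stronger than ours in two respects: they allow unbounded signals, and they are uniform in the number of pieces. Our theorems concern a fixed bounded model. They also do not cover models that use the exponential function on an unbounded range, such as sigmoid networks with unbounded weights.

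\subsection{Minimax rates for convex piecewise affine functions}

Let $\Omega$ be a compact convex semialgebraic set with nonempty interior. Let $\mathcal M_k$ consist of the maxima of $k$ affine functions that are bounded by one in absolute value on $\Omega$. The upper bound $\log n/n$ for this model is known, as is its sharpness on sufficiently smooth domains; see \cite{HW} and the summary in \cite[Section 2.2]{OC}. For $d=1$ the iterated logarithm was found in \cite{SHH}. The classification lets us treat every dimension and every such domain.

\begin{thm}\label{thm:convex}
Let $k\ge2$. If $\Omega$ is a polytope, then for all $n\ge n_0(\Omega,k,\sigma)$,
\[
c_\sigma\frac{kd\log\log n}{n}\le R_n(\mathcal M_k)\le C_\sigma\frac{kd\log\log n}{n}.
\]
If $\Omega$ is not a polytope, then $R_n(\mathcal M_k)\asymp\log n/n$.
\end{thm}

\section{Proofs}\label{sec:proofs}

We extend the parametrization to $A=\R^p$ by assigning one fixed member of $\cF$ to all new parameters, and write $\rho(a,b)=\|f_a-f_b\|$. A set or function is \emph{definable} if it has a first-order description using subanalytic functions and $\exp$. We use the following published results.

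\begin{enumerate}
\item[(F1)] \emph{O-minimality} \cite{vdD98,DM94,DM96}. The members of a definable family of subsets of $\R$ are unions of boundedly many points and intervals. The members of a definable family of functions of one variable are monotone on each of boundedly many such pieces. A positive subanalytic function of $\epsilon$ is $\asymp\epsilon^q$ as $\epsilon\downarrow0$, for some rational $q$. A definable family of functions is a VC-subgraph class. Hence any subfamily with envelope $F$ is covered by $C(1+\|F\|/\epsilon)^{C_0}$ balls of radius $\epsilon$ \cite[Theorem 2.6.7]{VW}.

\item[(F2)] \emph{Preparation} \cite{LR}; see also \cite[Section 2]{CM}. Let finitely many subanalytic functions $h_i(x,y)$ be given, with $y\in\R$. Their domain splits into finitely many subanalytic graphs $y=\theta(x)$ and bands
\[
\{(x,y):x\in S,\ \alpha_1(x)<\pm(y-\theta(x))<\alpha_2(x)\},\qquad0\le\alpha_1<\alpha_2\le\infty .
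\]
On each band $h_i=b_i(x)|y-\theta(x)|^{q_i}U_i(x,y)$, where $q_i$ is rational, $c\le U_i\le C$, and all the sets and functions are subanalytic.

\item[(F3)] \emph{Integration} \cite{CLR,CM}. A finite parametric integral of a subanalytic function is a polynomial in subanalytic functions and logarithms of positive subanalytic functions. In particular $\rho$ is definable.

\item[(F4)] \emph{Contraction groups} \cite{Kuhlmann}. Let $\Gamma$ be a nonzero divisible ordered abelian group. Let $\chi:\Gamma\to\Gamma$ be odd, nondecreasing and surjective, with $0<\chi(2\gamma)=\chi(\gamma)<\gamma$ for $\gamma>0$. Then $(\Gamma,+,-,0,<,\chi)$ admits quantifier elimination.
\end{enumerate}

\subsection{Orders of magnitude}

To calculate up to constant factors, we work in a nonprincipal ultrapower $\K$ of $\R$ over the integers. Real sets and functions extend to $\K$, and first-order statements transfer. A sequence of counterexamples with deteriorating constants becomes a single counterexample in $\K$. In $\K$, and in the group $\Gamma$ below, $x\ll y$ means $l|x|<|y|$ for all standard integers $l$, and $x\lesssim y$ means $|x|\le l|y|$ for some such $l$.

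Let $\Gamma$ be the additive group of $\K$ modulo its finite elements. It is an ordered vector space. Write $[x]$ for the class of $x$, and define
\[
\lambda x=[\log x]\quad(x>0),\qquad\lambda0=-\infty,\qquad
\chi[x]=[\operatorname{sign}(x)\log(1+|x|)] .
\]
Then $\lambda x=\lambda y$ exactly when $x\asymp y$. The map $\chi$ satisfies the hypotheses of (F4), and
\begin{equation}\label{eq:chi}
\chi\gamma\ll\gamma\quad(\gamma\neq0),\qquad|\chi\gamma-\chi\gamma'|\le2\chi|\gamma-\gamma'| .
\end{equation}
For positive $\gamma,\gamma'$ we have $\gamma\ll\gamma'$ exactly when $\chi\gamma<\chi\gamma'$. The fibers of $\chi$ in $\Gamma_{>0}$ are called \emph{Archimedean classes}. Call two positive elements $\gamma<\gamma'$ \emph{adjacent} if
\[
\chi\gamma'\ll\gamma\ll\gamma' .
\]

A \emph{term} is built from variables by rational linear combinations and $\chi$. Its \emph{depth} is the nesting depth of $\chi$. By (F4), every formula about $\Gamma$ is equivalent to a Boolean combination of sign conditions on terms. We always write formulas in this way, and the depth of a formula is the largest depth of its terms. Parameters from $\Gamma$ may be substituted for some variables.

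\begin{lemma}\label{lem:gamma}
\begin{enumerate}
\item[(a)] A function defined in $\Gamma$ without parameters is given by finitely many terms, on pieces defined without parameters.
\item[(b)] For each such function $F(b,\zeta)$, with $b\in\Gamma^l$, there is a standard $\kappa>0$ with the following property. If $F(b,\cdot)$ is defined on an interval of length $\Delta$, it is affine on a subinterval of length at least $\kappa\Delta$, with slope either zero or at least $\kappa$ in absolute value.
\item[(c)] Let $\Theta(\gamma,\gamma')$ be a formula with parameters. There are finitely many Archimedean classes such that the following holds on each convex set in $\Gamma_{>0}$ avoiding them. For adjacent $\gamma<\gamma'$ in the set, $\Theta(\gamma,\gamma')$ is equivalent to a fixed formula $\Theta'(\chi\gamma,\chi\gamma')$ with $\Theta'$ of smaller depth. If $\Theta$ has depth zero, $\Theta'$ is a constant truth value.
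\item[(d)] No nonempty proper initial segment $I$ of $\Gamma_{>0}$ that is defined by a formula with parameters satisfies $\chi^{-1}(I)\subset I$.
\end{enumerate}
\end{lemma}

A subset of $\K^l\times\Gamma^{l'}$ is \emph{tame} if it is a finite union of sets
\[
\{(x,\gamma):x\in S,\ \Theta(\lambda h_1(x),\dots,\lambda h_q(x),\gamma)\},
\]
where $S$ and the positive functions $h_i$ are standard and subanalytic, and $\Theta$ has no parameters. For fixed $x$, the section of a tame set is defined by a formula with parameters whose depth is bounded independently of $x$. A real function $F\ge0$ on a subanalytic set is \emph{admissible} if it is definable and $\{(x,\gamma):\lambda F(x)\ge\gamma\}$ is tame. The passage from $\K$ to $\Gamma$ in the next lemma is modeled on the valuation theory of o-minimal fields \cite{vdD97}.

\begin{lemma}\label{lem:adm}
\begin{enumerate}
\item[(a)] Tame sets are closed under Boolean operations, subanalytic substitutions, and quantification over $\K$ and $\Gamma$. So are the tame sets whose formulas do not involve $\chi$.
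\item[(b)] Nonnegative subanalytic functions and $\rho$ are admissible. Admissibility is preserved by subanalytic substitutions, sums, products, maxima, minima, rational powers and $F\mapsto\log(1+F)$. It is also preserved by suprema and infima over subanalytic families of nonempty sets. In each case the result is assumed finite.
\item[(c)] A positive admissible function of $\epsilon\in(0,1]$ is $\asymp\prod_{i=0}^lL_i(1/\epsilon)^{q_i}$ as $\epsilon\downarrow0$, for some $l$ and rational $q_0,\dots,q_l$.
\end{enumerate}
\end{lemma}

Both lemmas are proved in Section \ref{sec:aux} of the supplement.

\subsection{A critical lemma}

In this subsection $D$ ranges over a family of pseudometrics on $\R$ that are bounded by one. We assume that $D(u,v)$ is admissible as a function of $u$, $v$ and the parameters of the family. Diameters refer to $D$, and intervals are compact.

The \emph{chart} of level $0$ on an interval $W$ is $\phi(u)=u$. A chart of level $i+1$ on $W$ is a function
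\[
\phi=\log|\psi-\psi(e)|,
\]
where $\psi$ is a chart of level $i$ on an interval $W'\supset W$ and $e\in W'\setminus W$. Charts are continuous and strictly monotone. Those of a given level are indexed by a semialgebraic set of endpoints and centers. Write $|J|_\phi$ for the length of $\phi(J)$. It is admissible by induction, because
\begin{equation}\label{eq:length}
|J|_\phi=\log\Big(1+\frac{|J|_\psi}{\min_J|\psi-\psi(e)|}\Big).
\end{equation}
For $M\ge1$ and $r>0$, we call $(W,\phi)$ an \emph{$(M,r)$-ruler} if every interval $J\subset W$ with $|J|_\phi\ge|W|_\phi/M$ has diameter at least $r$. A ruler supplies $\lfloor M\rfloor$ nonoverlapping intervals of diameter at least $r$. The critical lemma is a converse.

\begin{lemma}\label{lem:ruler}
There are an integer $m$ and a constant $c>0$, depending only on the family, with the following property. If there are $N\ge1/c$ nonoverlapping intervals of diameter greater than $r>0$, then there is an $(N^c,cr)$-ruler of level at most $m+1$.
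\end{lemma}

\begin{proof}
Given $D$, $r$, an interval $W$ in $\K$ and $e_0\notin W$, put $z_1(u)=\lambda|u-e_0|$. Define a relation on $\Gamma$ by
\begin{equation}\label{eq:approx}
z\approx z'\iff D(u,v)\ll r\text{ for all $u,v\in W$ with $z_1(u),z_1(v)$ between $z$ and $z'$,}
\end{equation}
where the endpoints are included. By Lemma \ref{lem:adm}(a), this relation is defined by a formula of depth less than some $m\ge1$ that depends only on the family.

Suppose the lemma fails for this $m$. Then in $\K$ we have a list of $N$ such intervals with $N$ infinite, and for $M=N^{1/4}$,
\begin{equation}\label{eq:noruler}
\text{there is no $(M,r')$-ruler of level at most $m+1$ with $r'\gtrsim r$.}
\end{equation}
A \emph{window} will mean the convex hull of a run of $\gtrsim N$ consecutive listed intervals. If a window is partitioned into finitely many convex sets, one of them contains a window. To see this, divide the run into more nearly equal blocks than there are cuts.

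\emph{Step 1: construction of charts.} Start from $\phi_0(u)=u$. Suppose that a chart $\phi_i$ of level $i\le m$ is given on a window. Let $\ell(u)$ be the infimum of $|J|_{\phi_i}$ over its subintervals $J\ni u$ of diameter greater than $r$. By (F1), $\ell$ is monotone on a smaller window. Let $e_i$ be an endpoint of this window at which $\ell$ is least, and put $w_i=|\phi_i-\phi_i(e_i)|$.

We claim that $\ell\ge w_i/(3M)$ there. Suppose instead that $\ell(u)<w_i(u)/(3M)$. Take any interval between $e_i$ and $u$ of $\phi_i$-length at least $w_i(u)/M$. At its $\phi_i$-midpoint $\ell$ is at most $\ell(u)$, so it contains an interval of diameter greater than $r$. Thus the interval from $e_i$ to $u$ is an $(M,r)$-ruler, contrary to \eqref{eq:noruler}.

Discard the listed interval containing $e_i$, and set $\phi_{i+1}=\log w_i$. By the claim and \eqref{eq:length}, every remaining listed interval has $\phi_{i+1}$-length at least $1/(4M)$. After $m+1$ rounds we have charts $\phi_1,\dots,\phi_{m+1}$ on a common window, and every subwindow $W'$ satisfies
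\begin{equation}\label{eq:long}
|W'|_{\phi_i}\gtrsim N/M=N^{3/4},\qquad1\le i\le m+1 .
\end{equation}

\emph{Step 2: adjacency passes to lower levels.} Discard the first and last thirds of the listed intervals. By \eqref{eq:long}, $w_1,\dots,w_m$ are infinite on the remaining window $W'$. Trim $W'$ in the same way, and call the result $W$. Let $1\le i<m$, and let $u_0$ be the endpoint of $W'$ at which $w_i$ is least. For $u\in W$,
\[
\log w_i(u)\ge\log w_i(u)-\log w_i(u_0)=|w_{i+1}(u)-w_{i+1}(u_0)|\ge w_{i+1}(u)/2 .
\]
The last inequality holds because $|\phi_{i+2}(u)-\phi_{i+2}(u_0)|$ is infinite. Put $z_i=[\phi_i]$ and $y_i=[w_i]>0$. On $W$ we then have
\begin{equation}\label{eq:levels}
z_i=z_i(e_i)\pm y_i,\quad z_{i+1}=\chi y_i\quad(1\le i\le m),\qquad y_{i+1}\le2\chi y_i\quad(1\le i<m),
\end{equation}
where the sign depends only on $i$.

Suppose the values $\eta<\eta'$ of $y_{i+1}$ at two points are adjacent, and let $\gamma\le\gamma'$ be the values of $y_i$ at those points. Since $\chi\gamma'-\chi\gamma=\eta'-\eta>0$, we have $\gamma\ll\gamma'$. Also $\chi\eta'\ll\eta\le2\chi\gamma$, which gives $\eta'\ll\gamma$. Hence $\chi\gamma'\le\chi\gamma+\eta'\ll\gamma$. So two points with adjacent values of $y_m$ have adjacent values of every $y_i$.

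\emph{Step 3: elimination of the formula.} Consider \eqref{eq:approx} for the present $W$ and $e_0$. For $u<v$, write the statement $z_1(u)\approx z_1(v)$ as a formula in $y_1(u),y_1(v)$, and apply Lemma \ref{lem:gamma}(c). The excluded Archimedean classes split $W$ into finitely many convex sets, one of which contains a window. By \eqref{eq:long}, that set does not correspond to an excluded class. On this window, for pairs with adjacent values of $y_1$, the statement is a formula of smaller depth in $z_2(u),z_2(v)$.

Repeat this at levels $2,\dots,m$, using \eqref{eq:levels} and Step 2. We obtain a window $W^*\subset W$ on which $z_1(u)\approx z_1(v)$ has the same truth value for all pairs with adjacent values of $y_m$.

\emph{Step 4: the truth value is not ``false''.} Suppose it is. Let $J\subset W^*$ have infinite $\phi_{m+1}$-length. Choose $\zeta<\zeta'\le2\zeta$ in the interior of $z_{m+1}(J)$, attained at $u$ and $v$. These points have adjacent values of $y_m$, so $z_1(u)\not\approx z_1(v)$. By \eqref{eq:levels}, $z_{m+1}$ is a monotone function of $z_1$ on $W$. Hence the two points witnessing the failure of \eqref{eq:approx} lie in $J$, and $\diam J\gtrsim r$.

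By \eqref{eq:long}, this applies to every $J$ with $|J|_{\phi_{m+1}}\ge|W^*|_{\phi_{m+1}}/M$. The infimum of their diameters exists in $\K$ and is approached arbitrarily closely, so it is also $\gtrsim r$. This contradicts \eqref{eq:noruler}.

\emph{Step 5: the truth value is not ``true''.} Suppose it is. Let $u^0$ be the endpoint of $W^*$ at which $y_m$ is least, and let $\gamma^1$ be the value of $y_m$ at the other endpoint. Put
\[
E=\{u^0\}\cup\{u\in W^*:z_1(u)\approx z_1(u^0)\},\qquad
I=\{\gamma>0:\gamma\le y_m(u)\text{ for some }u\in E\}.
\]
Since $y_m$ is a term in $z_1$ with parameters, $I$ is defined by a formula. The middle third of the run contains an interval of diameter greater than $r$, so $E$ misses the last third. By \eqref{eq:long}, every element of $I$ is $\ll\gamma^1$.

Let $\gamma\in y_m(E)$. We claim that
\[
\gamma\ll\gamma''\le\gamma^1\ \text{ and }\ 0<\chi\gamma''\le\gamma\quad\Longrightarrow\quad\gamma''\in I .
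\]
If $\chi\gamma''\le2\chi\gamma$, then $\gamma$ and $\gamma''$ are adjacent. Otherwise choose $\gamma'$ with $\chi\gamma'=2\chi\gamma$; then both pairs $\gamma,\gamma'$ and $\gamma',\gamma''$ are adjacent. All these values are attained on $W^*$, and $\approx$ is transitive by the triangle inequality. This proves the claim.

Since $\gamma^1\notin I$, the claim forces $\chi\gamma^1>\gamma$. So every $\gamma''$ with $\chi\gamma''=\gamma$ is less than $\gamma^1$, and belongs to $I$ by the claim. Therefore $\chi^{-1}(I)\subset I$, contrary to Lemma \ref{lem:gamma}(d).
\end{proof}

The definition of a ruler involves exact thresholds, which orders of magnitude do not detect. We therefore also use the admissible function
\[
\beta(\tau)=\inf_{J\subset W}\max\Big\{\diam J,\ \tau\frac{|W|_\phi}{|J|_\phi}\Big\},\qquad0<\tau\le1,
\]
where $W$ and $J$ are nondegenerate. It is nondecreasing, $\beta(\tau)/\tau$ is nonincreasing, and $\tau\le\beta(\tau)\le1$. Directly from the definition,
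\begin{align}
&\text{if $(W,\phi)$ is an $(M,r)$-ruler, then }\beta(1/M)\ge r;\label{eq:b1}\\
&\text{if }|J|_\phi/|W|_\phi\ge2\tau/\beta(\tau),\text{ then }\diam J\ge\beta(\tau).\label{eq:b2}
\end{align}

\begin{lemma}\label{lem:flat}
There are $Q_0,c>0$ with the following property. If there are $N\ge\max\{1/c,s^{-Q_0}\}$ nonoverlapping intervals of diameter greater than $s$, then for some $s'\ge cs$ an interval of diameter at most $s'$ contains at least $N^c$ nonoverlapping intervals of diameter greater than $cs'$.
\end{lemma}

\begin{proof}
For a fixed $Q_0$, it suffices to obtain the conclusion in $\K$, with some standard $c$, whenever $N$ is infinite. Lemma \ref{lem:ruler} gives an $(N^{c_1},c_1s)$-ruler. Put $\Delta=c_1\lambda N$.

The monotonicity properties of $\beta$ show that $\lambda\tau\mapsto\lambda\beta(\tau)$ is a well-defined function. By admissibility it is a section of one of finitely many functions defined in $\Gamma$ without parameters. Let $\kappa$ be a constant from Lemma \ref{lem:gamma}(b) valid for all of them. By \eqref{eq:b1}, the values on $[-\Delta,0]$ lie between $\lambda s\ge-\Delta/(c_1Q_0)$ and $0$. If $Q_0>1/(c_1\kappa^2)$, the slope in Lemma \ref{lem:gamma}(b) must be zero. Hence there are $\tau_1<\tau_2$ and a standard $C$ with
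\[
\tau_2/\tau_1\gtrsim N^{c_1\kappa},\qquad b:=\beta(\tau_1)\gtrsim s,\qquad\beta(\tau_2)<Cb .
\]
So some $J$ has diameter at most $Cb$ and relative $\phi$-length at least $\tau_2/(Cb)$. Cut it into pieces of relative length $2\tau_1/b$. There are $\gtrsim\tau_2/\tau_1$ pieces, and each has diameter at least $b$ by \eqref{eq:b2}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:entropy}}

\paragraph{Localization.}
For $a\in\R^p$ and a \emph{scale} $\epsilon\in(0,1]$, define
\[
\langle b\rangle=\{1+\rho(a,b)^2/\epsilon^2\}^{1/2},\qquad
\omega(b,b')=\frac{\rho(b,b')}{\epsilon\langle b\rangle\langle b'\rangle}.
\]
This is the distance between the stereographic images of $(f_b-f_a)/\epsilon$ and $(f_{b'}-f_a)/\epsilon$ on a Hilbert sphere of diameter one. The distance from the first image to the pole is $1/\langle b\rangle$. Thus $\omega\le1$ is an admissible pseudometric, and
\begin{equation}\label{eq:pole}
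\big|\langle b\rangle^{-1}-\langle b'\rangle^{-1}\big|\le\omega(b,b')\le\langle b\rangle^{-1}+\langle b'\rangle^{-1}.
\end{equation}
Let $\cN(S,s)$ be the least number of closed $\omega$-balls of radius $s$ that cover $S$. Since $\omega\le\rho/\epsilon$, (F1) gives
\begin{equation}\label{eq:poly}
\cN(\R^p,s)\le C(s\epsilon)^{-C_0},\qquad0<s\le1 .
\end{equation}
We also have
\begin{equation}\label{eq:double}
\cN(B,s)\le1+P^*(s\epsilon)^{10}\qquad\text{for every $\omega$-ball $B$ of radius $2s$.}
\end{equation}
Indeed, by \eqref{eq:pole} the points with $\langle b\rangle\ge2/s$ form a set of diameter at most $s$, and on the rest of $B$ the values of $\langle b\rangle$ lie in $[R,9R]$ for some $R\ge1$. That remainder has $\rho$-diameter at most $324sR^2\epsilon$. Its subsets of $\rho$-diameter $sR^2\epsilon$ have $\omega$-diameter at most $s$. Now apply \eqref{eq:chain}.

\paragraph{Reduction to a line.}
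A \emph{slice} is a set $S\subset\R^p$ obtained by fixing an initial segment, possibly empty, of the coordinates. If $S$ is not a point, let $S_u$ be the slice in which the next coordinate is fixed at $u$, and put $S_J=\bigcup_{u\in J}S_u$. Let $D_S(u,v)$ be the Hausdorff distance between $S_u$ and $S_v$ with respect to $\omega$. As $a$, $\epsilon$ and $S$ vary, these pseudometrics form an admissible family. Let $\nu_S(J,s)$ be the largest number of nonoverlapping compact intervals in $J$ of $D_S$-diameter greater than $s$. Then
\begin{align}
\nu_S(J,s)&\le C\,\cN(S_J,s/2),\label{eq:s1}\\
\cN(S,3s)&\le\{1+\nu_S(\R,s)\}\sup_u\cN(S_u,s).\label{eq:s2}
\end{align}

For \eqref{eq:s1}, cover $S_J$ by balls of radius $s/2$. By (F1), the set of $u$ for which $S_u$ meets a given ball has boundedly many boundary points. On a subinterval of $J$ containing none of these points, all slices meet the same balls, so the diameter is at most $s$. Each point lies in at most two nonoverlapping intervals.

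For \eqref{eq:s2}, take a maximal subset of $\R$ with mutual $D_S$-distances greater than $s$. Its consecutive points bound nonoverlapping intervals, so it has at most $1+\nu_S(\R,s)$ elements. Every point of $S$ is within $2s$ of a point in one of the corresponding slices.

Let $\nu_\epsilon$ be the supremum of $\nu_S(\R,3^{-p}/8)$ over all $a$ and $S$ at scale $\epsilon$. The points counted by $P(\epsilon)$ have mutual $\omega$-distances greater than $1/4$ for a suitable $a$. Iterating \eqref{eq:s2} therefore gives
\begin{equation}\label{eq:Pnu}
P(\epsilon)\le(1+\nu_\epsilon)^p .
\end{equation}

\begin{lemma}\label{lem:multi}
For every slice $S$ and $0<s\le1$, we have $\cN(S,s)\le\{2P^*(cs\epsilon)/s\}^C$.
\end{lemma}

Iterating \eqref{eq:double} would give an exponent of order $\log(1/s)$. The lemma says that a constant exponent suffices.

\begin{proof}
Call a quantity \emph{controlled} if it has a bound of the stated form. We use induction on the dimension of $S$, the case of a point being trivial. By \eqref{eq:s2} it suffices to control $\nu=\nu_S(\R,s/3)$. We may assume that $\nu\ge\max\{1/c,(3/s)^{Q_0}\}$.

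Take an interval $J$ and $s'\ge cs/3$ from Lemma \ref{lem:flat}. For $u\in J$ we have $\cN(S_J,3s')\le\cN(S_u,s')$, which is controlled by the induction hypothesis. A bounded number of applications of \eqref{eq:double} shows that $\cN(S_J,cs'/2)$ is controlled. Finally, $\nu^c\le C\cN(S_J,cs'/2)$ by \eqref{eq:s1}.
\end{proof}

\paragraph{An admissible substitute for the packing number.}
From now on all charts have level at most $m+1$. By \eqref{eq:s1}, an $(M,r)$-ruler for $D_S$ satisfies
\begin{equation}\label{eq:MN}
M\le C\,\cN(\R^p,r/4).
\end{equation}
For a small constant $r_0>0$, let $M(\epsilon)$ be the supremum of those $M$ for which some $D_S$ at scale $\epsilon$ has an $(M,r_0)$-ruler. Put $M(\epsilon)=1$ if there is none. By \eqref{eq:Pnu} and Lemma \ref{lem:ruler}, we can choose $r_0$ so that
\begin{equation}\label{eq:PM}
P(\epsilon)\le CM(\epsilon)^C .
\end{equation}

For a large integer $Q$, define
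\[
\Phi(\epsilon)=\sup\frac{\beta(\tau)^Q}{\tau},
\]
where the supremum runs over all scales $\delta\in[\epsilon,1]$ and all $a,S,W,\phi,\tau$. The function $\Phi$ is nonincreasing and at least one. We claim that
\begin{equation}\label{eq:Phi}
r_0^QM(\epsilon)\le\Phi(\epsilon)\le\{2P^*(c\epsilon^2)\}^C .
\end{equation}
The first inequality follows from \eqref{eq:b1}. For the second, put $b=\beta(\tau)$, and assume that $b^Q/\tau\ge2$. Then $M:=b/(2\tau)\ge b^{1-Q}\ge1$, and $(W,\phi)$ is an $(M,b)$-ruler by \eqref{eq:b2}. From \eqref{eq:MN} and \eqref{eq:poly} we get $b^{1-Q}\le C(b\delta)^{-C_0}$. If $Q\ge2C_0+1$, this gives $b\ge c\delta$. Now \eqref{eq:MN} and Lemma \ref{lem:multi} give
\[
M\le\{2P^*(c\epsilon^2)/b\}^{C_1},
\]
where $C_1$ does not depend on $Q$. Since $b^Q/\tau=2Mb^{Q-1}$, taking also $Q\ge C_1+1$ proves \eqref{eq:Phi}.

\paragraph{Conclusion.}
By Lemma \ref{lem:adm}, $\Phi$ is admissible and $\Phi(\epsilon)\asymp\prod_iL_i(1/\epsilon)^{q_i}$. If all $q_i$ vanish, put $j=\infty$. Otherwise let $q_{j-1}$ be the first nonzero exponent, which is positive because $\Phi\ge1$. In both cases
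\[
1+\log\Phi(\epsilon)\asymp L_j(1/\epsilon).
\]
Since $P$ is bounded on $[1,\infty)$, part (i) follows from \eqref{eq:PM} and \eqref{eq:Phi}.

Let $j<\infty$. Since $L_j(\epsilon^{-1/2})\asymp L_j(1/\epsilon)$, \eqref{eq:Phi} gives $\log P^*(\epsilon)\gtrsim L_j(1/\epsilon)$ for small $\epsilon$. By \eqref{eq:PM},
\[
\sup_{\epsilon\le\delta\le1}\log M(\delta)\gtrsim L_j(1/\epsilon).
\]
The function $M$ is definable, hence monotone near zero. It is bounded on each $[\delta_0,1]$ by \eqref{eq:MN} and \eqref{eq:poly}. So the supremum is attained at $\delta=\epsilon$ for all small $\epsilon$.

By \eqref{eq:MN}, for some $a$ there are $\gtrsim M(\epsilon)$ points with mutual $\omega$-distances greater than $r_0/4$. By \eqref{eq:pole}, at most one of them has $\langle b\rangle\ge8/r_0$. The others have mutual $\rho$-distances between $r_0\epsilon/4$ and $16\epsilon/r_0$. This proves (ii). \qed

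\subsection{Proofs of upper bounds}

\begin{proof}[Proof of Theorem \ref{thm:adapt}]
Fix $m$ and $g\in\mathcal G_m$. For $|f|\le1$ put
\[
V_i=\{Y_i-g(X_i)\}^2-\{Y_i-f(X_i)\}^2,\qquad G(f)=\frac1n\sum_{i=1}^n(V_i-\E V_i).
\]
Then $\E V_i=\|g-f^*\|^2-\|f-f^*\|^2$ and $|V_i|\le|f-g|(X_i)(4+2|Z_i|)$. Hence $\E V_i^2e^{|V_i|}\le C_\sigma\|f-g\|^2$. Using $e^x\le1+x+x^2e^{|x|}$, we obtain for $t\le1/(8C_\sigma)$
\[
\E\exp\{ntG(f)\}\le\exp\{nt\|f-g\|^2/8\}.
\]
By \eqref{eq:chain}, at most $e^{(i+2)H_l}$ members of $\mathcal G_l$ lie within $2^i\epsilon_l$ of $g$. Therefore
\[
\sum_{f\in\mathcal G_l}e^{-nt\|f-g\|^2/8}\le e^{2H_l}+\sum_{i\ge0}e^{(i+3-2\cdot4^i)H_l}\le e^{3H_l}.
\]
Let $\xi$ be the supremum of $G(f)-\|f-g\|^2/4-\pen(l)$ over all $l$ and $f\in\mathcal G_l$. The last two displays give $\E e^{nt\xi}\le\sum_le^{-l}\le1$, so $\E\xi\le0$. By the definition of $\widehat f$,
\[
\|\widehat f-f^*\|^2\le\|g-f^*\|^2+\pen(m)+\xi+\tfrac14\|\widehat f-g\|^2 .
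\]
Bounding the last term by $\frac12\|\widehat f-f^*\|^2+\frac12\|g-f^*\|^2$ yields
\[
\E\|\widehat f-f^*\|^2\le3\|g-f^*\|^2+2\pen(m).
\]
Every $f\in\cF_m$ is within $\epsilon_m$ of some $g\in\mathcal G_m$, which completes the proof.
\end{proof}

With a single model in the list we obtain
\begin{equation}\label{eq:risk}
R_n(\cF)\le C_\sigma\{1+\log P^*(n^{-1/2})\}/n .
\end{equation}
Together with Theorem \ref{thm:entropy}(i), this is the upper bound in Theorem \ref{thm:main}.

\subsection{Proofs of lower bounds}

The Kullback--Leibler divergence between the laws of the data under $f$ and $g$ is $n\|f-g\|^2/(2\sigma^2)$. Suppose $\cF$ contains $T\ge2$ functions with mutual distances in $[\delta_1,\delta_2]$. Then Fano's inequality \cite[Chapter 2]{Tsy} gives
\begin{equation}\label{eq:fano}
R_n(\cF)\ge\frac{\delta_1^2}{4}\Big(1-\frac{n\delta_2^2/(2\sigma^2)+\log2}{\log T}\Big).
\end{equation}

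\begin{proof}[Proof of Theorem \ref{thm:main} (lower bound)]
If $j<\infty$, apply \eqref{eq:fano} to the functions in Theorem \ref{thm:entropy}(ii), with $\epsilon^2=\alpha L_j(n)/n$. For large $n$ we have $L_j(1/\epsilon)\ge L_j(n)/3$. A sufficiently small constant $\alpha$ gives the result.

Let $j=\infty$. The model is infinite and totally bounded, so $\rho$ takes arbitrarily small positive values. Its range is definable, and hence contains an interval $(0,\delta)$. For large $n$ there are therefore two functions at distance $\sigma/\sqrt n$. Le Cam's two-point bound gives $R_n(\cF)\gtrsim1/n$.
\end{proof}

\newpage
\appendix
\begin{center}
{\large Supplement to ``On the Minimax Rates of Semialgebraic Regression Models''}
\end{center}

\section{Proofs of remaining results}

\begin{proof}[Proof of Theorem \ref{thm:all}]
The parameters are $u\in[1/3,2/3]$ and $s=(s_1,\dots,s_j)$ with $0<s_1\le s_i\le1/3$. For $i<j$ put
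\[
\psi_i(x)=(x_i+s_i)^{-1/2},\qquad\ell_i=\|\psi_i\|^2=\log(1+1/s_i),
\]
and let $\Psi=\prod_{i<j}\psi_i$. Define
\[
g_0=s_1^{-1/2}\Big(1-\frac{|x_j-u|}{s_1}\Big)_+\Psi,\qquad
g_i=\frac{u}{s_1}\,s_{i+1}^{-1/2}\,\frac{\Psi}{\psi_i}\quad(1\le i<j),\qquad
g_j=\frac{u}{s_1}\,s_j^{1/2}\,\Psi .
\]
Fix an integer $K$ so large that each $s_1^Kg_i$ is bounded by $s_1$ and is $1$-Lipschitz in $s$. Split $[0,1]^j$ into $2j+1$ equal slabs. Let $f_{s,u}$ consist of rescaled copies of $s_1^Kg_0,\dots,s_1^Kg_j$ and of the constants $s_1,\dots,s_j$, one on each slab. This model is semialgebraic. With $w=|u-u'|/s_1$, direct integration gives
\[
\|f_{s,u}-f_{s',u'}\|\asymp|s-s'|+\delta_s(u,u'),\qquad
\delta_s(u,u')=s_1^K\|\Psi\|\Big\{\min(1,w)+\frac{w}{\sqrt{R(s)}}\Big\},
\]
where
\[
R(s)=\min\{s_2\ell_1,\dots,s_j\ell_{j-1},1/s_j\}.
\]

Consider a set counted by $P(\epsilon)$. Split it into boundedly many groups, in each of which $s$ varies by at most a small multiple of $\epsilon$. Within a group, all mutual distances $\delta_s(u,u')$ are $\asymp\epsilon$, where $s$ is taken from one member. The expression in braces lies between $wR^{-1/2}$ and $w(1+R^{-1/2})$. So the group has $\lesssim1+\sqrt{R(s)}$ members. Since $\delta_s\lesssim s_1$, it has only one member unless $s_1\gtrsim\epsilon$. If $R(s)\ge1$, then $1/s_{i+1}\le\ell_i$ for all $i<j$, and hence $R(s)\le1/s_j\lesssim L_{j-1}(1/s_1)$. It follows that $\log P(\epsilon)\lesssim L_j(1/\epsilon)$.

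Conversely, let $s_1$ be small and set $s_{i+1}=\ell_i^{-1/2}$. Then $R(s)\gtrsim L_{j-1}(1/s_1)^{1/2}$. The points $u=1/3+ls_1$, for integers $0\le l\le\sqrt{R(s)}$, give functions with mutual distances $\asymp\epsilon:=s_1^K\|\Psi\|$. Since $\log(1/\epsilon)\asymp\log(1/s_1)$, \eqref{eq:chain} gives $\log P^*(c\epsilon)\gtrsim L_j(1/\epsilon)$. The index is therefore $j$.
\end{proof}

\begin{proof}[Proofs of Theorem \ref{thm:three} and Proposition \ref{prop:decide}]
Let $B$ be a nonempty bounded convex set and $g$ a polynomial of bounded degree. Then
\[
\int_Bg^2\asymp\sup\big\{|\det(x_1-x_0,\dots,x_d-x_0)|\,g(x)^2:\ x,x_0,\dots,x_d\in B\big\}.
\]
Both sides vanish if $B$ has empty interior. Otherwise John's theorem places an affine image of $B$ between balls of radii $1$ and $d$, and the claim follows from equivalence of norms on polynomials. Summing over intersections of pieces shows that $\rho$ is comparable to an explicit semialgebraic function $\widetilde\rho$. Replacing $\rho$ by $\widetilde\rho$ in the definition of $D_S$ gives a semialgebraic function $\widetilde D_S\asymp D_S$.

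For $r\in(0,1)$ we define two quantities, using $\widetilde D_S$-diameters and taking suprema over all $a$ and $S$ at scale $\epsilon$.
\begin{itemize}
\item $U(\epsilon,r)$ is the supremum of $1$ and of those $M$ for which there is an $(M,r)$-ruler of level $0$.
\item $V(\epsilon,r)$ is the supremum of those $T\ge1$ for which, for some $e\in\R$, $y>0$ and choice of sign, every interval $e\pm[y',y'/r]$ contained in $e\pm[y,Ty]$ has diameter at least $r$.
\end{itemize}
Both are semialgebraic and nonincreasing in $r$. For fixed $r$, \eqref{eq:s1} and Lemma \ref{lem:multi} give
\begin{equation}\label{eq:UV1}
U(\epsilon,r)+\log V(\epsilon,r)\le\{2P^*(c\epsilon)\}^C,
\end{equation}
with constants depending on $r$. We claim that, for some $r_1>0$ and all $\epsilon\in(0,1]$,
\begin{equation}\label{eq:UV2}
\nu_\epsilon\le1/r_1+U(\epsilon,r_1)^4+\{\log V(\epsilon,r_1)\}^2 .
\end{equation}

Suppose not. Then in $\K$ there are $N$ nonoverlapping intervals of diameter greater than $3^{-p}/8$, where $N$ is infinite, $U(\epsilon,r)<N^{1/4}$ and $\log V(\epsilon,r)<N^{1/2}$ for every standard $r$. The first round of Step 1 in the proof of Lemma \ref{lem:ruler} gives a chart $\phi_1$ on a window, all of whose subwindows have $\phi_1$-length $\gtrsim N^{3/4}$.

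The relation \eqref{eq:approx} is now defined without $\chi$. Together with equality, it is an equivalence relation on the range of $z_1$ with convex classes, defined by linear inequalities. Only finitely many classes have more than one point, because their left endpoints form a semilinear set containing no interval. No such class contains the image of a listed interval, so some subwindow avoids all of them.

In this subwindow every interval of infinite $\phi_1$-length has diameter $\gtrsim1$. Thus, for every infinitesimal $r>0$, all intervals of $\phi_1$-length at least $\log(1/r)$ have $\widetilde D_S$-diameter at least $r$. By overspill this also holds for some standard $r>0$. Then $\log V(\epsilon,r)\gtrsim N^{3/4}$, a contradiction. This proves \eqref{eq:UV2}.

We now use the power growth of semialgebraic functions. If $U(\cdot,r)$ is unbounded for some $r$, then \eqref{eq:UV1} gives $j=1$. Otherwise \eqref{eq:Pnu} and \eqref{eq:UV2} give
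\[
\log P(\epsilon)\le2p\log\log(1/\epsilon)+O(1)\qquad\text{as }\epsilon\downarrow0,
\]
and \eqref{eq:risk} gives the stated bound on the risk. In this case $j=2$ if $V(\cdot,r)$ is unbounded for some $r$, by \eqref{eq:UV1}, and $j=\infty$ if not, by \eqref{eq:UV2}.

The two conditions have the form $\exists r\,\forall T\,\exists\epsilon$ followed by a semialgebraic condition. They can be written down from the description of the model, and Tarski's algorithm decides them.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:seq}]
Write $\|g\|_n^2=n^{-1}\sum_ig(i/n)^2$. By (F1), the functions $(f-g)^2$ with $f,g\in\cF$ have uniformly bounded variation. Hence $\|f-g\|_n^2=\|f-g\|^2+O(1/n)$ uniformly.

For a single model and $f^*\in\cF$, the exponential bound in the proof of Theorem \ref{thm:adapt} holds with $\|\cdot\|_n$. Replacing this norm by $\|\cdot\|$ multiplies the sums in that proof by a constant and adds $O(1/n)$ to the risk. For $j<\infty$ the packing in the lower bound has squared distances much larger than $1/n$, so Fano's inequality applies as before. For $j=\infty$, use two functions at distance $C/\sqrt n$ with $C$ large.
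\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
The model is piecewise polynomial on convex pieces, with $p=k(d+1)$.

\emph{Upper bound on a polytope.} By Theorem \ref{thm:three} it suffices to exclude $j=1$. We use a local envelope, as in \cite{GK}. Fix $f_0\in\mathcal M_k$, and split its pieces into boundedly many simplices. On such a simplex, of probability $v$, every $g=f-f_0$ with $f\in\mathcal M_k$ is convex.

Let $x$ have barycentric coordinates $t_0\ge\dots\ge t_d>0$. The parallelepiped $\Pi$ given by $|t_i'-t_i|\le t_i/d$ for $1\le i\le d$ lies in the simplex and has probability $\gtrsim vt_0\cdots t_d$. Let $\bar g$ be the average of $|g|$ on $\Pi$. Jensen's inequality gives $g\le2^d\bar g$ on the concentric parallelepiped of half the size. Averaging $g(x)\ge2g(y)-g(2y-x)$ over $y$ in the one of a quarter of the size gives $g(x)\ge-C\bar g$. So if $\|g\|\le\epsilon$, then for every $\eta\in(0,1)$,
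\[
g(x)^2\le\min\Big\{4,\frac{C\epsilon^2}{vt_0\cdots t_d}\Big\}\le4\Big(\frac{C\epsilon^2}{vt_0\cdots t_d}\Big)^{1-\eta}.
\]
These functions therefore have an envelope of norm at most $C_\eta\epsilon^{1-\eta}$. By (F1), $P(\epsilon)\le C_\eta\epsilon^{-C_0\eta}$ for every $\eta$. Hence $j\ne1$.

\emph{Lower bound on a polytope.} Choose faces $\Omega=F_0\supset F_1\supset\dots\supset F_d$ with $\dim F_i=d-i$. Choose affine functions $\xi_i\ge0$ on $\Omega$ that vanish there exactly on $F_i$, and points $v_i\in F_{i-1}\setminus F_i$. The matrix $(\xi_l(v_i))$ is triangular with positive diagonal. So $\xi_1,\dots,\xi_d$ are affine coordinates, and the simplex spanned by $F_d,v_1,\dots,v_d$ contains
\[
\{0\le\xi_i\le c\,\xi_{i+1}\text{ for }i<d,\quad0\le\xi_d\le c\}.
\]

Put $\eta=1/(4d^2)$, and fix a large $R$. Let $h_i$ range over the integer powers of $R$ between $n^{-(2d-2i+2)\eta}$ and $n^{-(2d-2i+1)\eta}$. This gives $T\asymp(\log n)^d$ vectors $h$. They satisfy $h_i/h_{i+1}\le n^{-\eta}$, $h_d\le n^{-\eta}$ and $\prod_ih_i\ge n^{-1/2}$. Hence $\Omega$ fills a fraction $1-o(1)$ of the simplex $\{\xi\ge0,\sum_i\xi_i/h_i\le1\}$, and $\|(1-\sum_i\xi_i/h_i)_+\|^2\asymp\prod_ih_i$. Let $u_h$ be this function normalized to have norm one. Then $0\le u_h\le Cn^{1/4}$, and for $h\ne h'$,
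\[
\|\min(u_h,u_{h'})\|^2\le\langle u_h,u_{h'}\rangle\le C\prod_i\frac{\min(h_i,h_i')}{\sqrt{h_ih_i'}}\le CR^{-1/2}.
\]

Put $\theta^2=\sigma^2d\log\log n/(10n)$. For a set $I$ of $k-1$ vectors $h$, the function $f_I=\theta\max_{h\in I}u_h$ belongs to $\mathcal M_k$ when $n$ is large. The maximum differs from the sum by at most the sum of the pairwise minima. If $R=R(\Omega,k)$ is large enough, $\|f_I-f_{I'}\|^2/\theta^2$ is therefore within $1/2$ of $|I\triangle I'|$.

Greedy selection gives $\gtrsim T^{(k-1)/2}$ sets $I$ with pairwise intersections of size at most $(k-1)/2$. The squared distances then lie between $(k-1)\theta^2/2$ and $3(k-1)\theta^2$. For large $n$, the logarithm of the number of sets is at least $(k-1)d\log\log n/3$. Now \eqref{eq:fano} gives the lower bound.

\emph{Other domains.} By Straszewicz's theorem, $\Omega$ has infinitely many exposed points. They form a semialgebraic set, which therefore contains a semialgebraic arc $x(t)$ parametrized by one coordinate. Consider the positive parts of affine functions that are at most one on $\Omega$ and vanish on $\Omega$ outside the ball of radius $\delta$ about $x(t)$. Let $v(t,\delta)$ be the supremum of their $\widetilde\rho$-distances from zero.

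The function $v$ is semialgebraic, and it is positive because $x(t)$ is exposed. By cell decomposition \cite{vdD98}, it is continuous on $J\times(0,\delta_0]$ for some nondegenerate compact interval $J$ and some $\delta_0>0$. So $\min_{t\in J}v(t,\delta)$ is positive and semialgebraic, hence at least a power of $\delta$ for small $\delta$. After scaling down, we obtain $\gtrsim1/\delta$ members of $\mathcal M_k$ with disjoint supports and common norm $\delta^C$. Thus $P(\delta^C)\gtrsim1/\delta$, and $j=1$.
\end{proof}

\section{Proofs of auxiliary results}\label{sec:aux}

\begin{proof}[Proof of Lemma \ref{lem:gamma}]
Every term is the sum of a linear form in the variables, which we call its \emph{linear part}, and a linear combination of parameters and expressions $\chi(t)$. By \eqref{eq:chi}, all terms are Lipschitz.

(a) By the compactness theorem, it suffices to prove the following in any elementary extension of $\Gamma$. If $\delta$ is the unique solution of a formula with parameters $b$, then $\delta$ lies in the set $G$ of values of terms in $b$.

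We first show that a zero $\delta$ of a term $qx+T(x)$, with parameters in $G$ and linear part $qx\ne0$, belongs to $G$. By \eqref{eq:chi}, $T(x)-T(x')\ll x-x'$ for $x\ne x'$. We use induction on the number of occurrences of $\chi$ whose argument involves $x$. If there are none, the claim is clear. Otherwise take an innermost one, $\chi(q'x+b')$ with $b'\in G$. It suffices to show that its value at $\delta$ lies in $G$, since we can then replace it by that constant. This is clear if $q'=0$. If $q'\ne0$, put $x_0=-b'/q'$ and $x_1=-T(x_0)/q$, both in $G$. Either $\delta=x_0$, or $x_1-\delta\ll x_0-\delta$. In the latter case
\[
\chi(q'\delta+b')=\chi\{q'(\delta-x_0)\}=\chi\{q'(x_1-x_0)\}\in G .
\]

Now suppose $\delta\notin G$. By induction on terms, every term $t$ equals its linear part plus a constant near $\delta$. Indeed, such a $t$ is either locally constant or nonzero at $\delta$, so both $\chi(t)$ and the sign of $t$ are locally constant. Every formula therefore has constant truth value near $\delta$, and $\delta$ cannot be a unique solution.

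(b) By (a), finitely many terms describe $F$ and its pieces. We treat their subterms in order of increasing complexity. Suppose $t$ is affine in $\zeta$ with nonzero slope on the current interval, of length $\Delta'$. One of the two outer thirds is at distance at least $\Delta'/6$ from the zero of this affine function. On that third, $t$ has constant sign and varies by a factor of at most three, so $\chi(t)$ is constant. After boundedly many such reductions, the interval lies in one piece and $F$ is affine on it. The slope is a coefficient of the linear part of one of finitely many terms.

(c) Exclude the Archimedean classes of the nonzero values $|t(0,0)|$, where $t$ runs over the subterms of $\Theta$. If $t$ has linear part $q\gamma+q'\gamma'$, then \eqref{eq:chi} gives
\[
t(\gamma,\gamma')-t(0,0)-q\gamma-q'\gamma'\lesssim\chi\gamma' .
\]
Let $\gamma<\gamma'$ be adjacent and lie in a convex set avoiding the excluded classes. If $(q,q')\ne(0,0)$, one of $t(0,0)$, $q\gamma$ and $q'\gamma'$ dominates the other two and the error. The dominant one is the same for all such pairs. So $t$ has constant sign, and $\chi(t)$ is a fixed one of $\chi(t(0,0))$, $\pm\chi\gamma$ and $\pm\chi\gamma'$.

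If $(q,q')=(0,0)$, then $t$ is a linear combination of constants and expressions $\chi(t')$. By induction on depth, such a term of depth $l\ge1$ equals a term of depth at most $l-1$ in $\chi\gamma,\chi\gamma'$. Such a term of depth zero is constant. This proves (c).

The same proof applies to a formula in one variable $\gamma$, with error $\lesssim\chi\gamma$ and no adjacency condition.

(d) Suppose $I$ is such a segment. Then $\gamma\in I$ if and only if $\chi\gamma\in I$. It follows that $I$ is a union of Archimedean classes with no largest class, and that its complement in $\Gamma_{>0}$ has no smallest class.

Suppose a formula defines $I$ on an interval $[\gamma^-,\gamma^+]$ with $\gamma^-\in I$ and $\gamma^+\notin I$. We can shrink the interval, keeping this property, so that it avoids any given finite set of classes. By the one-variable form of (c) and the surjectivity of $\chi$, a formula of smaller depth then defines $I$ on $[\chi\gamma^-,\chi\gamma^+]$. This interval again has one endpoint in $I$ and one outside. Repeating the argument leads to a constant truth value, which is impossible.
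\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:adm}]
(a) Boolean operations and substitutions are immediate, after extending each $h_i$ by one outside its domain. Quantification over $\Gamma$ is handled by (F4).

To eliminate $\exists y\in\K$, apply (F2) to the functions $h_i(x,y)$. On a graph we substitute for $y$. On a band we have $\lambda h_i=\lambda b_i(x)+q_i\zeta$, where $\zeta=\lambda|y-\theta(x)|$. As $y$ varies, $\zeta$ takes exactly the values in $\Gamma$ with $\lambda\alpha_1(x)\le\zeta\le\lambda\alpha_2(x)$. So the quantifier over $y$ becomes a quantifier over $\zeta$. If $\chi$ does not occur, we use quantifier elimination for ordered vector spaces in place of (F4).

(b) Under $\lambda$, sums become maxima, products become sums, and powers become multiples. The value $\lambda\log(1+F)$ equals $\lambda F$ when $\lambda F\le0$, and $\chi(\lambda F)$ otherwise. By transfer, positive suprema and infima are attained within a factor of two, and a zero infimum is approached below every positive element of $\K$. Hence
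\[
\lambda\sup_yF\ge\gamma\iff\exists y\ \lambda F\ge\gamma,\qquad
\lambda\inf_yF\ge\gamma\iff\forall y\ \lambda F\ge\gamma .
\]
The closure properties now follow from (a).

By (F3), $\rho$ is definable. It remains to show that $\rho^2$ is comparable to a finite sum of functions
\begin{equation}\label{eq:positive}
g\prod_i\log h_i,\qquad g\ge0\text{ and }h_i\ge2\text{ subanalytic}.
\end{equation}
The integrand $(f_a-f_b)^2$, extended by zero to $[0,1]^d$, is bounded and of this form. We integrate one coordinate at a time. It suffices to show that a finite integral of \eqref{eq:positive} over $y\in[0,1]$ is again comparable to such a sum.

Apply (F2). On a band, put $w=\log|y-\theta|$. Then $g\asymp be^{qw}$ with $b\ge0$. After multiplying each $b_i$ by a large constant, we also have
\[
\log h_i\asymp l_i(w):=\log b_i+q_iw\ge1 .
\]
The integral over the band is thus comparable to
\[
b\int_{\log\alpha_1}^{\log\alpha_2}e^{(q+1)w}\prod_il_i(w)\,dw .
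\]
Here $\alpha_2<\infty$, and we may assume $b>0$. If $q\le-1$, finiteness forces $\alpha_1>0$. Since $l_i(w)/l_i(w')\le1+|q_i||w-w'|$, an endpoint dominates when $q\ne-1$. When $q=-1$, we use that a positive affine function is at most twice its midpoint value, and at least half that value on the middle half of the interval. The integral is therefore comparable to
\[
b\Big(1-\frac{\alpha_1}{\alpha_2}\Big)\times
\begin{cases}
\alpha_2^{q+1}\prod_il_i(\log\alpha_2),&q>-1,\\[2pt]
\log(2\alpha_2/\alpha_1)\prod_il_i(\log\sqrt{\alpha_1\alpha_2}),&q=-1,\\[2pt]
\alpha_1^{q+1}\prod_il_i(\log\alpha_1),&q<-1 .
\end{cases}
\]
Each of these has the form \eqref{eq:positive}.

(c) Let $\epsilon>0$ be infinitesimal, and put $\gamma=\lambda(1/\epsilon)>0$. By (F1), membership of $\epsilon$ in a standard subanalytic set does not depend on $\epsilon$, and each $\lambda h_i(\epsilon)$ is a fixed rational multiple of $\gamma$. So $\lambda F(\epsilon)$ is a function of $\gamma$ defined without parameters.

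Since $\gamma\gg\chi\gamma\gg\chi^2\gamma\gg\cdots$, every term in $\gamma$ equals a sum $\sum_iq_i\chi^i\gamma$ whose coefficients and sign do not depend on $\gamma>0$. By Lemma \ref{lem:gamma}(a), $\lambda F(\epsilon)$ equals one such sum for all infinitesimal $\epsilon$. Finally, $\chi^i\gamma=\lambda L_i(1/\epsilon)$. Hence the ratio of $F(\epsilon)$ to $\prod_iL_i(1/\epsilon)^{q_i}$ cannot tend to zero or infinity along any real sequence $\epsilon\downarrow0$, which is the assertion.
\end{proof}

\end{document}
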